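# CALCULATING ARBITRARY RADIALLY WEIGHTED VORONOI DIAGRAMS USING ONE STABLE CHEMICAL REACTION

Claude

*Autonomous unpublished manuscript*

ABSTRACT

This paper determines what a stable precipitation reaction calculates when the outer electrolyte is in large excess. The reaction is described by the mass-action equations for A + B → P, with a mobile substrate and arbitrary positive diffusion coefficients. We prove that the missing precipitate is proportional to the Laplacian of the arrival time of the fronts. Smoothing and thresholding the precipitate recovers the diagram with error O(log λ/λ), where λ measures the logarithm of the excess.

We then characterise the growth laws which can be programmed by feeding a point site. They are exactly those for which the swept area is convex in time. It follows that one reagent on one substrate can calculate every non-degenerate Voronoi diagram defined by smooth increasing functions of distance. This includes the additively weighted diagram, which stable processors had been found unable to calculate from delayed inputs. The same theory yields the inverted bisectors seen in those experiments, the dependence of bisector width on distance, and a method of recovering the sites. The results are theorems about the model, and no experiments or simulations are reported.

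## 1. Introduction

A Voronoi diagram assigns each point of the plane to its nearest site. Weighted versions arise when sites act at different times or with different strengths [1]. Write $r_i=|x-x_i|$ for the distance to site $i$. A *radially weighted* diagram assigns $x$ to the site minimising $f_i(r_i)$, where each $f_i$ is increasing. The main examples are:

- the additively weighted diagram (AWVD), with $f_i=\tau_i+r$;
- the multiplicatively weighted diagram (MWVD), with $f_i=r/v_i$;
- the compoundly weighted diagram, with $f_i=\tau_i+r/v_i$;
- the power diagram, with $f_i=\tau_i+r^2$.

Tolmachiev and Adamatzky [2] showed that drops of a reagent on a loaded gel draw their Voronoi diagram as lines deficient in precipitate. De Lacy Costello [3] surveys these "stable" processors, together with the "unstable" ones of [4]. Stable systems produced ordinary and generalised diagrams, skeletons, and diagrams identified as being of multiplicatively weighted crystal growth type. They failed to produce the AWVD. Delayed drops gave bisectors curving the wrong way, and an attraction between fronts was suggested as the cause. Only unstable systems produced the AWVD, and they could not be programmed with multiplicative weights. Limits on inverting a chemical diagram were studied in [5].

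Competition for substrate was proposed as the origin of the bisectors in [3,6]. Voronoi patterns have also been imitated by automata [7], obtained with nanoparticles and described by an aggregation–diffusion model [8], and studied in further precipitation systems [9]. The closest theorem known to us is due to Cortés-Poza, Padilla-Garza and Padilla-Longoria [10]. They model the experiment of [3] by the linear heat equation. They show that, at short times, the concentration decreases along rays from each site, away from the site and its cell boundary. Their model has no substrate or precipitate, and its limiting diagram is unweighted.

Here we treat the reacting system itself. Our main result is that, in this system, a single stable reaction calculates all the weighted diagrams above, with a proved error bound.

Several tools are borrowed. Arrival times come from Gaussian exponents, as in Varadhan [11] and Freidlin [12]. Integration in time is Duvaut's device for Stefan problems [13]. Comparing the heat kernels of two reactants is familiar from combustion systems [14]. Neel [15] related the heat kernel to the singular Hessian of squared distance on the cut locus, which is a linear counterpart of our line density. For single A + B fronts and their deposit see [16,17], and for control of that deposit by an electric current see [18].

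Section 2 derives the output of a stable processor. Section 3 constructs weighted diagrams. Section 4 discusses limitations and other processors, and Section 5 concludes.

## 2. Construction of Voronoi Diagrams in Stable Systems

### *2.1 The Reaction and its Inputs*

The gel is the plane. Concentrations are measured in units of the initial substrate concentration. Put

$$\varepsilon=1/\lambda,\qquad \eta=\varepsilon\log(1/\varepsilon),$$

and let laboratory time be $\varepsilon t$. Let $a_i$ be the reagent supplied by site $i=1,\dots,n$, let $p_i$ be its immobile product, and let $b$ be the substrate. The reagents may all be the same chemical, in which case $i$ is only a label. The equations are

$$\partial_t a_i=\varepsilon D_i\Delta a_i-R_i+\text{feed},\qquad \partial_t b=\varepsilon D_B\Delta b-\sum_iR_i,\qquad \partial_tp_i=R_i=\kappa_i a_ib. \tag{1}$$

Initially $b=1$ and $p_i=0$, and there is no reagent before feeding. The diffusion coefficients are arbitrary positive constants. We assume $\varepsilon^N\le\kappa_i\le\varepsilon^{-N}$ for some fixed $N$. This includes every fixed laboratory rate constant, and also rates growing as any power of $\lambda$.

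The input at site $i$ consists of:

- a compact set $K_i\subset\mathbb R^2\times[0,\infty)$ of feeding places and times $(y,\sigma)$;
- a finite measure $\nu_i$ with support $K_i$, giving mass at least $cr^\gamma$ to each ball of radius $r\le1$ centred in $K_i$, for fixed $c,\gamma>0$;
- a positive Lipschitz function $m_i$ on $K_i$.

The amount delivered is $e^{m_i/\varepsilon}d\nu_i$. Point drops, discs, polygonal contours and feeding over a time interval are all included.

Let $\Gamma_u(x)=(4\pi u)^{-1}e^{-|x|^2/4u}$. Each portion enters with the narrow profile $\Gamma_{\varepsilon^2D_i}$, representing the pipette tip. Without reaction, reagent $i$ would have concentration

$$h_i(x,t)=\int_{\sigma\le t}e^{m_i(y,\sigma)/\varepsilon}\,\Gamma_{\varepsilon D_i(t-\sigma+\varepsilon)}(x-y)\,d\nu_i(y,\sigma).$$

We understand (1) in the integral form

$$a_i(t)=h_i(t)-\int_0^t\Gamma_{\varepsilon D_i(t-s)}*R_i(s)\,ds,\qquad b(t)=1-\int_0^t\Gamma_{\varepsilon D_B(t-s)}*\sum_iR_i(s)\,ds. \tag{2}$$

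Since $h_i$ is bounded, contraction in $L^\infty$ gives a unique local solution. Each equation is linear in its own unknown, with a bounded coefficient, so $a_i,b\ge0$. Hence $a_i\le h_i$ and $b\le1$, and the solution exists for all time.

Define the *arrival times*

$$T_i(x)=\min_{(y,\sigma)\in K_i}\left[\sigma+\frac{|x-y|^2}{4D_i\,m_i(y,\sigma)}\right],\qquad T=\min_iT_i. \tag{3}$$

These functions are locally Lipschitz. Cell $i$ is the set where $T_i$ alone attains the minimum. The diagram $\mathcal V$ is the set where at least two of the $T_i$ attain it.

Fix a bounded open window $\Omega$ and a read-out time $t_*>\max_{\overline\Omega}T$. Write $p=\sum_ip_i(\cdot,t_*)$. Throughout, $\varepsilon$ is sufficiently small, and positive constants $c,C$ are independent of $\varepsilon$.

### *2.2 The Precipitate Left by the Fronts*

**Theorem 1.**

(a) *For every $\psi\in C_c^2(\Omega)$,*

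$$\left|\int(1-p)\psi+\varepsilon D_B\int T\,\Delta\psi\right|\le C\varepsilon\eta\int|\Delta\psi|,$$

*with $C$ independent of $\psi$. In particular $(1-p)/\varepsilon\to-D_B\Delta T$ as distributions.*

(b) *On any compact subset of $\Omega$ where $T_j>T$, we have $p_j(\cdot,t_*)\le e^{-c/\varepsilon}$.*

Part (a) describes the lines and part (b) the colours of the cells. The proof uses three lemmas. Let $\Omega'$ be the closed unit neighbourhood of $\Omega$.

**Lemma 1.** *There are $c_1,C_1>0$ such that, for $x\in\Omega'$ and $0\le t\le t_*$:*

- *if $T_i(x)-t\ge C_1\eta$, then $h_i(x,t)\le e^{-c_1(T_i(x)-t)/\varepsilon}$;*
- *if $t-T_i(x)\ge C_1\eta$, then $h_i(x,t)\ge e^{c_1(t-T_i(x))/\varepsilon}$.*

*Proof.* Let $\theta(y,\sigma)$ be the bracket in (3). The integrand defining $h_i$ equals

$$\frac1{4\pi\varepsilon D_i(t-\sigma+\varepsilon)}\exp\left(\frac{m_i}{\varepsilon}\cdot\frac{t+\varepsilon-\theta}{t-\sigma+\varepsilon}\right).$$

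Here $\varepsilon\le t-\sigma+\varepsilon\le t_*+1$, so the prefactor lies between $c$ and $C\varepsilon^{-2}$. Put $2c_1=\min_i\min_{K_i}m_i/(t_*+1)$.

In the first case, $\theta\ge T_i(x)$ gives $h_i\le C\varepsilon^{-2}e^{-2c_1(T_i-t)/\varepsilon}$.

In the second case, integrate only over the ball of radius $\varepsilon$ about a minimiser of $\theta$. There $\sigma\le\theta\le T_i+C\varepsilon\le t$, so $h_i\ge c\,\varepsilon^\gamma e^{2c_1(t-T_i)/\varepsilon}$.

For large $C_1$, half of the exponent absorbs the prefactor in each case. ∎

The next lemma shows that the reaction removes little reagent, whichever species diffuses faster.

**Lemma 2.** *For all $x$ and $t\le t_*$, we have $a_i\ge\frac12h_i-C\log(1/\varepsilon)$.*

*Proof.* Split the first integral in (2) according to $u=t-s$.

We have $R_i\le\kappa_ih_i$ and $\Gamma_{\varepsilon D_iu}*h_i(s)\le h_i(t)$. So the range $u\le1/(2\kappa_i)$ contributes at most $h_i(t)/2$.

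The remainder is covered by $O(\log(1/\varepsilon))$ ranges $w\le u\le2w$. For one such range put $t'=t+2wD_i/D_B$. Then

$$1\le\frac{D_B(t'-s)}{D_iu}=\frac{D_B}{D_i}+\frac{2w}u\le\frac{D_B}{D_i}+2.$$

Now $\Gamma_\alpha\le(\beta/\alpha)\Gamma_\beta$ whenever $\alpha\le\beta$. By the second equation of (2) at time $t'$, this range therefore contributes at most

$$(D_B/D_i+2)\,(1-b(x,t'))\le D_B/D_i+2.$$

Summing over the ranges proves the lemma. ∎

**Lemma 3.** *There are $c_2,C_2>0$ with the following property. Let $x\in\Omega$ and $0\le t\le t_*$, and suppose $g=|t-T(x)|\ge C_2\eta$. Then $1-b(x,t)\le\varepsilon$ if $t<T(x)$, and $b(x,t)\le5e^{-c_2g^2/\varepsilon^2}$ if $t>T(x)$.*

*Proof.* Let $V=\sum_i\kappa_ia_i$, and let $X$ be Brownian motion started at $x$ with generator $\varepsilon D_B\Delta$. The Feynman–Kac formula gives

$$b(x,t)=\mathbb E\exp\left(-\int_0^tV(X_u,t-u)\,du\right). \tag{4}$$

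Let $\Lambda\ge t_*+1$ be a Lipschitz constant for all the $T_i$ on $\Omega'$.

Suppose first that $t<T(x)$. Consider the event that $\Lambda|X_u-x|\le u+g/2$ for all $u\le t$. A one-dimensional Brownian motion started at $0$, with variance $s^2u$, reaches the line $\alpha+\beta u$ with probability $e^{-2\alpha\beta/s^2}$ when $\alpha,\beta>0$. Applying this to both signs of both coordinates, the event fails with probability at most $4e^{-g/(4\Lambda^2D_B\varepsilon)}$.

On the event, $X_u\in\Omega'$ and $T_i(X_u)-(t-u)\ge g/2$ for every $i$. Lemma 1 and $a_i\le h_i$ give

$$1-b\le4e^{-g/(4\Lambda^2D_B\varepsilon)}+t_*n\,\varepsilon^{-N}e^{-c_1g/2\varepsilon}.$$

This is at most $\varepsilon$ if $C_2$ is large.

Now suppose that $t>T(x)=T_i(x)$. Consider the event that $\Lambda|X_u-x|\le g/4$ for all $u\le\varepsilon$. By the Gaussian maximal inequality, it fails with probability at most $4e^{-g^2/(128\Lambda^2D_B\varepsilon^2)}$.

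On the event, $t-u-T_i(X_u)\ge g/2$ for $u\le\varepsilon$. For large $C_2$, Lemmas 1 and 2 then give

$$\int_0^\varepsilon V(X_u,t-u)\,du\ge\tfrac14\varepsilon^{N+1}e^{c_1g/2\varepsilon}\ge g^2/\varepsilon^2.$$

Substitution in (4) finishes the proof. ∎

*Proof of Theorem 1.* Put $U=\int_0^{t_*}b\,dt$. Add the equations for $b$ and the $p_i$, and integrate in time. This gives the exact identity

$$p=1-b(\cdot,t_*)+\varepsilon D_B\Delta U \tag{5}$$

in distributions. By Lemma 3 and $0\le b\le1$, we have $|U-T|\le C\eta$ and $b(\cdot,t_*)\le5e^{-c/\varepsilon^2}$ on $\Omega$. Also $\int|\psi|\le C\int|\Delta\psi|$, because $\psi$ is the logarithmic potential of $\Delta\psi$ and $\Omega$ is bounded. Testing (5) against $\psi$ proves (a).

For (b), suppose $T_j\ge T+2g_0$ with $g_0>0$. For $t\le T+g_0$, Lemma 1 gives $R_j\le\varepsilon^{-N}e^{-c_1g_0/\varepsilon}$. For later times, Lemma 3 and $h_j\le e^{C/\varepsilon}$ give $R_j\le5\varepsilon^{-N}e^{C/\varepsilon-c_2g_0^2/\varepsilon^2}$. Integrating in time proves (b). ∎

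### *2.3 Extracting the Diagram*

Call a diagram *transversal* on a set if, wherever two of its defining functions attain the minimum there, their gradients differ.

Fix a smooth $\chi\ge0$ of integral one, supported in the unit disc, with $\chi\ge\chi_0>0$ on $|z|\le1/2$. Put $\chi_\ell(z)=\ell^{-2}\chi(z/\ell)$. The missing precipitate seen at resolution $\ell$ is

$$Q(x)=\int(1-p(x+z))\chi_\ell(z)\,dz.$$

**Theorem 2.** *Suppose that the $T_i$ have Lipschitz gradients near $\overline\Omega$, and that the diagram is transversal on $\overline\Omega$. There are constants $A,c_0>0$ such that the following holds with $\ell=A\eta$. For $x\in\Omega$ at distance more than $\ell$ from $\partial\Omega$:*

- *if $x\in\mathcal V$, then $Q(x)>c_0\varepsilon/\ell$;*
- *if $\operatorname{dist}(x,\mathcal V)\ge\ell$, then $Q(x)<c_0\varepsilon/\ell$.*

Thus thresholding marks the whole diagram, and marks nothing further than $O(\log\lambda/\lambda)$ from it.

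*Proof.* By Theorem 1,

$$\frac\ell\varepsilon Q(x)=-D_B\,\ell\int T(x+z)\Delta\chi_\ell(z)\,dz+O(1/A). \tag{6}$$

If $\operatorname{dist}(x,\mathcal V)\ge\ell$, then $T$ equals a single $T_i$ on the disc of integration. The integral in (6) is then $O(1)$.

Now let $T_i(x)=T_j(x)=T(x)$ with $i\ne j$. By compactness, $|\nabla T_i(x)-\nabla T_j(x)|\ge\mu$ for a fixed $\mu>0$. Put

$$\widetilde T(z)=\min_k\,[T_k(x)+\nabla T_k(x)\cdot z].$$

This concave function differs from $T(x+z)$ by $O(|z|^2)$. Substituting it changes the integral in (6) by $O(1)$.

Let $M(r)$ be the mean of $\widetilde T$ on the circle $|z|=r$. Then $M$ is concave. Keeping only the terms $i$ and $j$ in the minimum gives $M(r)\le M(0)-\mu r/\pi$. So the positive measure $-\Delta\widetilde T$ gives the closed disc of radius $r$ the mass

$$-2\pi rM'(r+)\ge2\pi\,(M(0)-M(r))\ge2\mu r.$$

Taking $r=\ell/2$ gives $-\int\widetilde T\Delta\chi_\ell\ge\chi_0\mu/\ell$.

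Hence $\ell Q/\varepsilon$ is at least $D_B\chi_0\mu-O(\ell+1/A)$ on the diagram, and is $O(\ell+1/A)$ at distance at least $\ell$ from it. Take $c_0=D_B\chi_0\mu/2$, then $A$ large, then $\varepsilon$ small. ∎

### *2.4 Bisector Width and Inversion*

Near a transversal edge between cells $i$ and $j$, Green's formula shows that $-\Delta T$ is a bounded function plus the line density $|\nabla T_i-\nabla T_j|$. By Theorem 1, the precipitate missing per unit length of edge is, to leading order,

$$W=\varepsilon D_B\,|\nabla T_i-\nabla T_j|. \tag{7}$$

We call $W$ the *equivalent width*, since an empty strip of this width would lack the same amount. Because $p\ge0$, the line cannot be thinner than order $\varepsilon$. The resolution in Theorem 2 is therefore within a logarithmic factor of the least possible line thickness.

For equal simultaneous point drops, $T_i=r_i^2/(4Dm)$ and $\mathcal V$ is the ordinary Voronoi diagram. If two neighbouring drops are a distance $L$ apart, (7) becomes

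$$W=\frac{D_B}{2D}\,\frac{L}{\lambda m}. \tag{8}$$

The proportionality to $L$ was observed in [3]. Equation (8) supplies the constant. It also shows that $W$ does not vary along an edge and does not depend on the rate constant.

The bare diagram need not determine its sites [19]. In a square lattice, for example, alternate columns can be shifted in opposite directions without changing the edges. The precipitate removes this ambiguity. Once the constant in (8) is known, each edge gives $L$, and its two sites lie at distance $L/2$ on either side of it. Any two non-parallel edges of a cell therefore determine its site. This is inversion by measurement, and does not conflict with the obstacles to purely chemical inversion in [5].

### *2.5 Skeletonisation of a Polygon*

Treat each side of a convex polygon as a site, all applied at time zero with equal $D$ and $m$. Then $T_i=\operatorname{dist}(x,\text{side }i)^2/(4Dm)$, and inside the polygon $\mathcal V$ is the skeleton.

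Follow the branch leaving a corner of interior angle $\alpha$ for a distance $s$. The two sides are at distance $s\sin(\alpha/2)$, and their unit normals differ by a vector of length $2\cos(\alpha/2)$. So (7) gives

$$W=\frac{D_B}{2D}\,\frac{s\sin\alpha}{\lambda m}.$$

Each branch is a wedge which widens towards the interior, and the wedges fade as $\alpha\to\pi$. This agrees with the star-shaped skeletons in Figure 3 of [3], and with their poorer definition for a heptagon than for a pentagon.

### *2.6 The Profile of a Bisector*

Theorems 1 and 2 concern local averages. In the classical case of equal diffusion coefficients and instantaneous reaction [16], the pattern can also be found pointwise.

**Proposition 1.** *Take equal simultaneous point drops of one reagent, with $D=D_B$, and let $\overline\Omega$ contain no site. Let $\kappa\to\infty$ first and then $\varepsilon\to0$. Then $p\to1$ inside the cells. Let $z\in\Omega$ be an interior point of an edge with unit normal $e$, at distance $d$ from its two sites, which are $L$ apart. Then*

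$$p(z+\varepsilon ye)\longrightarrow1-\frac{L^2}{4d^2}\operatorname{sech}^2\!\left(\frac{mLy}{d^2}\right).$$

*Proof.* With $a=\sum a_j$ and $h=\sum h_j$, equation (2) gives $a-b=h-1$. So $b=(1-h)_++\min(a,b)$. Since $\kappa\iint ab$ is at most the total dose, $b\to(1-h)_+$ in $L^2$ as $\kappa\to\infty$.

Put $u=\varepsilon D(t+\varepsilon)$. Let $\omega_j$ be weights of sum one proportional to $e^{-r_j^2/4u}$, and let $\bar x=\sum\omega_jx_j$. Then

$$\frac{\nabla h}h=-\frac{x-\bar x}{2u},\qquad\frac{\Delta h}h=\frac{\sum\omega_jr_j^2-4u}{4u^2}.$$

For small $\varepsilon$, it follows that $\partial_th=\varepsilon D\Delta h>0$ on $\Omega\times[0,t_*]$. By Lemma 1, $h$ crosses the value $1$ at a single time $t_0(x)=T(x)+O(\eta)$.

Hence $U\to\int_0^{t_0}(1-h)\,dt$. Also $b(\cdot,t_*)\to0$, by (4) and $a\ge h-1$. Differentiating the limit of $U$, with $\nabla t_0=-\nabla h/\partial_th$, shows that the limit of (5) is

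$$p=h(x,0)+\frac{|\nabla h|^2}{\Delta h}\bigg|_{t_0}=h(x,0)+\frac{|x-\bar x|^2}{\sum\omega_jr_j^2-4u}\bigg|_{t_0}.$$

Now let $\varepsilon\to0$, so that $h(x,0)\to0$. Inside a cell one weight tends to $1$, and therefore $p\to1$.

At $x=z+\varepsilon ye$ only two weights survive. Since $u/\varepsilon\to d^2/(4m)$, their product tends to $\frac14\operatorname{sech}^2(mLy/d^2)$. Finally $|x-\bar x|^2=\sum\omega_jr_j^2-\omega_1\omega_2L^2+o(1)$, which gives the formula. ∎

In this limit the line is completely clear at the midpoint between the two drops, if that point lies on the edge. Further along it becomes broader and fainter. Its integrated deficit is $\varepsilon L/(2m)$ throughout, as (8) requires.

## 3. Construction of Weighted Voronoi Diagrams

### *3.1 Diagrams from Single Drops*

A point drop applied at time $\tau_i$ has

$$T_i=\tau_i+\frac{r_i^2}{4D_im_i}.$$

Delays alone therefore give a power diagram, whose edges are straight. Simultaneous drops give the MWVD with weights $\sqrt{D_im_i}$, so one reagent at different doses is enough.

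This is the true MWVD, including any disconnected cells. It can differ from the crystal growth version because, in (1), a reagent diffuses freely through a neighbouring cell.

Simultaneous discs of radii $\rho_i$, with equal $D$ and $m$, have $T_i=(r_i-\rho_i)_+^2/(4Dm)$. Outside the discs this gives the AWVD with weights $-\rho_i$, by the usual identification of that diagram with the diagram of circles [1].

### *3.2 Failure of Delayed Drops to Calculate an AWVD*

The experiment in Figure 24 of [3] encoded the weights as delays instead. The correct bisector would be a hyperbola bending around the later drop.

**Proposition 2.** *Take two discs of radius $\rho>0$, centred at $(\mp L/2,0)$ with $L>2\rho$, and with equal $D$ and $m$. Apply the right-hand disc after a delay $\tau$, where $0<4Dm\tau<(L-2\rho)^2$. Then the bisector is a transversal curve $\xi=\xi(\zeta)$ in coordinates $(\xi,\zeta)$, and $\xi$ decreases strictly with $|\zeta|$. At the axis its signed curvature is*

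$$-\frac{2\rho}{L-2\rho}$$

*times that of the hyperbola through the same point whose foci are the two centres.*

*Proof.* Put $w=4Dm\tau$. The bisector is $(r_1-\rho)_+^2-(r_2-\rho)_+^2=w$. By the bounds on $w$, it meets neither disc. With $S=r_1+r_2$ and $E=r_1-r_2$, its equation becomes

$$E=\frac{w}{S-2\rho},\qquad S\ge L.$$

Since $r_1>r_2>\rho$ on this curve, $\nabla T_1$ and $\nabla T_2$ have different lengths. This proves transversality.

Elliptic coordinates give

$$\xi=\frac{SE}{2L},\qquad\zeta^2=\frac{(S^2-L^2)(L^2-E^2)}{4L^2}.$$

As $S$ increases, $\zeta^2$ increases strictly, while $\xi=wS/(2L(S-2\rho))$ decreases strictly.

Put $E_0=w/(L-2\rho)$. The hyperbola is $E\equiv E_0$. At $S=L$, both curves have $d(\zeta^2)/dS=(L^2-E_0^2)/(2L)$. The derivative $d\xi/dS$ equals $E_0/(2L)$ on the hyperbola, and equals

$$\frac{E_0}{2L}\left(1-\frac L{L-2\rho}\right)$$

on the bisector. The curvature at the axis is $2\,d\xi/d(\zeta^2)$, and the stated ratio follows. ∎

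Diffusion and the finite size of the drops are thus enough to invert the curvature, and no attraction between fronts is needed. The ratio is independent of the delay, the dose and the diffusion coefficients. It equals $-1$ when the gap between the drops equals their diameter.

### *3.3 Controlled Construction by Feeding the Sites*

Now use one reagent, with diffusion coefficient $D$. A *schedule* is an input concentrated at one place $x_i$, with an exponent $m_i(\sigma)$ that may vary in time.

**Theorem 3.**

(a) *Every schedule gives $T_i=\varphi(r_i^2)$ with $\varphi$ concave and increasing. Conversely, let $0<r_0<R$, and let $\varphi$ be concave on $[r_0^2,R^2]$ with finite positive one-sided derivatives. For every sufficiently large $\tau$, some schedule gives $T_i=\tau+\varphi(r_i^2)$ for $r_0\le r_i\le R$.*

(b) *Let $f_1,\dots,f_n$ be $C^2$ on $(0,\infty)$ with $f_i'>0$, and let $\overline\Omega$ contain no site. There are schedules for which the cells and bisectors in $\Omega$ are exactly those defined by the $f_i(r_i)$. If that diagram is transversal on $\overline\Omega$, the precipitate displays it with error $O(\log\lambda/\lambda)$ in the sense of Theorem 2.*

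Part (a) says that the attainable growth laws are those for which the swept area $\pi r^2$ is convex in time. Part (b) says that this restriction on growth laws does not restrict the diagrams.

*Proof.* (a) By (3), $T_i$ is a minimum of increasing affine functions of $r_i^2$. This proves the first statement.

For the converse, let $\alpha=\varphi'(R^2-)$ and $\beta=\varphi'(r_0^2+)$. For $u\in[\alpha,\beta]$ define

$$\sigma(u)=\tau+\max_{r_0^2\le q\le R^2}\,[\varphi(q)-uq].$$

This is non-negative when $\tau$ is large. The function $\sigma$ is continuous, and $\sigma(u)-\sigma(u')\ge r_0^2(u'-u)$ for $u<u'$. It therefore has a Lipschitz inverse $u(\sigma)$ on an interval $I$.

Feed the site during $I$, using Lebesgue measure in time and the exponent

$$m(\sigma)=\frac1{4D\,u(\sigma)}.$$

If $I$ is a single point, use a single drop. This input is admissible, and (3) gives $T_i=\min_u[\sigma(u)+ur_i^2]$.

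For $r_0\le r_i\le R$, every term in this minimum is at least $\tau+\varphi(r_i^2)$. Equality holds when $u$ is a supporting slope of $\varphi$ at $r_i^2$, and such a slope exists in $[\alpha,\beta]$.

(b) Choose $r_0,R$ so that $0<r_0<r_i<R$ on $\overline\Omega$ for all $i$. Put $g_i=-e^{-kf_i}$. Then

$$g_i'=kf_i'\,e^{-kf_i}>0,\qquad g_i''=k\,(f_i''-kf_i'^2)\,e^{-kf_i}.$$

For one sufficiently large $k$, all the $g_i$ are concave on $[r_0,R]$. Each $\varphi_i(q)=g_i(\sqrt q)$ is then concave with positive derivative. Applying (a) with a common $\tau$ gives

$$T_i=\tau-e^{-kf_i(r_i)}\quad\text{near }\overline\Omega.$$

The same smooth function with positive derivative has been applied to every $f_i(r_i)$. This preserves cells, bisectors and transversality, so Theorem 2 applies. ∎

### *3.4 Additively and Compoundly Weighted Diagrams*

For these diagrams the schedule is particularly simple. Given $\tau_i\ge0$ and $v_i>0$, feed site $i$ at rate $e^{m_i(\sigma)/\varepsilon}$, where

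$$m_i(\sigma)=\frac{v_i^2(\sigma-\tau_i)}D,\qquad\frac{r_0}{2v_i}\le\sigma-\tau_i\le\frac R{2v_i}. \tag{9}$$

With $s=\sigma-\tau_i$, equation (3) gives

$$T_i=\tau_i+\min_s\left(s+\frac{r_i^2}{4v_i^2s}\right)=\tau_i+\frac{r_i}{v_i}\qquad(r_0\le r_i\le R).$$

An exponentially increasing feed thus drives a front at constant speed. Identical ramps started at different times calculate the AWVD, with correctly curved hyperbolic bisectors. Ramps of different steepness calculate the compoundly weighted diagram.

Transversality can fail only if $\nabla T_i=\nabla T_j$ at a tie. This requires both $v_i=v_j$ and $v_i|\tau_i-\tau_j|=|x_i-x_j|$, which is the degenerate case in which the hyperbola collapses to a ray.

### *3.5 Speed of Computation*

The read-out may be made at laboratory time $t_*/\lambda$, for any fixed $t_*>\max_{\overline\Omega}T$. Adding sites can only lower $T$. Further inputs therefore never lengthen the leading-order computation time, in agreement with the observations in [3].

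## 4. Discussion

### *4.1 Stable Systems and Other Processors*

The comparison in [3] assigned multiplicative weights to stable systems and additive weights to unstable ones. Within model (1), that division results from the way the data are entered. With controlled feeding, a stable processor:

- accepts additive and multiplicative weights together, using one reagent;
- accepts any smooth increasing distance functions which give a transversal diagram;
- records the jump in the gradient of the arrival time, as well as the position of each edge.

Unstable processors [4] and the crystallising processor of [20] retain a simpler input, since they need only be triggered at the sites. The proofs above do not apply to them.

### *4.2 Computational Limitations*

The results are asymptotic, and their constants have not been evaluated. Accuracy improves only with the logarithm of the dose. By (8), this slow improvement is a real property of the lines.

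The concentration ratios in [3] have natural logarithms of about 5 to 6. Taking this as $\lambda m$, with $D_B=D$, equation (8) suggests widths of order $L/10$. This is an indication rather than a proved estimate at those concentrations. Solubility will also limit the range of the ramp (9).

The model assumes a flat unbounded gel, irreversible bimolecular kinetics and a precipitate which does not obstruct diffusion. It omits nucleation thresholds, redissolution and electrical effects. The pointwise profile is proved only under the hypotheses of Proposition 1.

Three predictions are suitable for experimental test: the width law (8), the curvature ratio of Proposition 2, and the return of hyperbolic bisectors under the feed (9).

## 5. Conclusions

For the mass-action model of a stable precipitating processor, we have proved that the missing precipitate records the Laplacian of the arrival time. This establishes substrate competition as a sufficient mechanism for bisector formation and bounds the error of the calculated diagram. It also gives quantitative forms for the observed widths, star-shaped skeletons and inverted bisectors.

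Feeding a point site produces exactly those growth laws whose swept area is convex in time. After a common change of time scale, these laws represent every smooth radially weighted diagram. A single stable reaction can therefore calculate any transversal diagram of this kind, including the additively and compoundly weighted diagrams.
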